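\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\title{{\bf D-STRINGS AND MONOPOLES ABOVE THE GROUND STATE: A SHARP THRESHOLD}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Diaconescu identified the supersymmetric ground states of $k$ D-strings between two 3-branes with $SU(2)$ monopoles of charge $k$. We extend this to all classical configurations whose energy above the Bogomolny bound is less than $E_*=\varpi^4/L^3$, where $L$ is the separation of the 3-branes and $\varpi$ is the lemniscate constant. These configurations form the product of the monopole moduli space with a ball, on which the energy is exactly quadratic. The threshold is optimal for every $k\ge2$: just above it, a non-contractible two-sphere of monopoles can be shrunk to a point. We also prove that finite energy forces the Nahm poles, and that every stable static configuration is supersymmetric. The description below threshold is extended to $SU(n)$ monopoles.
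\end{abstract}

\section{Introduction}

A D-string ending on a 3-brane is a magnetic source on its world-volume \cite{Str}. Diaconescu \cite{Dia} made this explicit. Supersymmetric ground states of $k$ D-strings suspended between two 3-branes solve Nahm's equations. If the scalars are given poles with irreducible residues at the ends, the space of ground states is the moduli space $\cM_k$ of $SU(2)$ monopoles. The poles were supported in \cite{Dia} by a probe argument. They were later explained in several ways \cite{CW,KS,Tsi} and placed in a classification of supersymmetric boundary conditions \cite{GW}. All of this concerns the minimum of the energy. Above the minimum, Constable, Myers and Tafjord found static solutions that break supersymmetry \cite{CMT}, and Barrett and Bowcock studied the scattering of two strings \cite{BB}.

Here we determine exactly how far above the minimum the correspondence extends. We work in the classical Yang--Mills theory of \cite{Dia}, on an interval of length $L$. Let $E$ be the energy above the Bogomolny bound, normalized as in (\ref{energy}) below, and put
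\be
E_*=\frac{\varpi^4}{L^3},\qquad \varpi=2\int_0^1\frac{dx}{\sqrt{1-x^4}}=2.622\ldots
\ee
We prove four statements.

$(i)$ If $E<\infty$, the only possible singularities at the ends are simple poles whose residues represent $su(2)$. Neither field equations nor boundary conditions are assumed.

$(ii)$ For irreducible residues, the configurations with $E<E_*$, modulo gauge transformations, form the product of $\cM_k$ with a ball in $L^2$. The energy is half the squared norm on the ball.

$(iii)$ Every stable static state has $E=0$. Every other static state has $E\ge E_*$.

$(iv)$ For each $k\ge2$, the inclusion of $\cM_k$ in $\{E<e\}$ is a homotopy equivalence if and only if $0<e\le E_*$.

The identification in \cite{Dia} is the case $E=0$ of $(ii)$. By $(i)$ and $(iii)$, its assumptions of poles and of supersymmetry follow from finite energy and stability.

The closest earlier results concern Yang--Mills fields on closed four-manifolds. Gursky, Kelleher and Streets proved a conformally invariant energy gap for critical points \cite{GKS}. Dayaprema and Waldron showed by a parabolic method that connections on $S^4$ below this gap retract onto the instantons \cite{DW}. We borrow the use of a conformal weight from \cite{GKS}. On the D-string it gives a linear estimate for arbitrary configurations, and hence an exact normal form, in spite of the poles and the non-compact directions of $\cM_k$. The proof of $(iii)$ adapts the variations of Bourguignon and Lawson \cite{BL}, and the proof of $(i)$ uses Kronheimer's gradient flow \cite{Kro}. We know of no earlier version of $(ii)$ or $(iv)$ for Nahm's equations.

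Section 2 treats two 3-branes. Section 3 extends the normal form to any number of them.

\section{D-Strings and $SU(2)$ Monopoles}

\subsection{\it Nahm Equations and the World-Sheet Energy}

Put the 3-branes at $s=0$ and $s=L$. The fields are the spatial component $X_0$ of the gauge field and the scalars $X=(X_1,X_2,X_3)$ along the 3-branes, all in $u(k)$. We use $\ip ab=-\Tr ab$, summed over vector indices, and write $\|\cdot\|$ for the $L^2$ norm. Define
\[
(X\times Y)_i=\epsilon_{ijl}[X_j,Y_l],\qquad q(X)=\tfrac12X\times X,\qquad \nabla=\frac d{ds}+[X_0,\cdot\,].
\]
The form $\ip{X\times Y}Z$ is symmetric in its three arguments. Set
\be\label{energy}
\mu=\nabla X+q(X),\qquad E=\tfrac12\|\mu\|^2 .
\ee
Nahm's equations are $\mu=0$. Since
\be\label{total}
\ip{\nabla X}{q(X)}=\tfrac13\ip X{q(X)}',
\ee
$E$ is the Yang--Mills energy $\frac12\int(|\nabla X|^2+|q(X)|^2)$ with the Bogomolny boundary term removed. It is the energy used throughout.

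The other five scalars vanish at the ends. They add non-negative quadratic and quartic terms to $E$, and these decrease strictly when the five fields are scaled to zero. Hence they vanish in any static state and do not change the homotopy type of $\{E<e\}$. We omit them.

A \emph{triple} is a solution of $q(t)=t$, that is, a representation of $su(2)$. Each triple gives a solution $t/s$ of Nahm's equations. Decompose $u(k)$ into representations of spin $j$ under $t$. On the part of $u(k)\otimes\mathbb R^3$ with total spin $J$, the symmetric operator $\Lambda=t\times{}$ equals $\frac12[j(j+1)+2-J(J+1)]$. Its eigenvalues for $J=j+1,\,j,\,j-1$ are therefore
\be\label{spec}
-j,\qquad 1,\qquad j+1 .
\ee
Thus every eigenvalue is at most $-\frac12$, equal to $0$, or at least $1$. The kernel consists of the elements whose components commute with $t$. The eigenspace for $1$ is the tangent space to the conjugacy class of $t$.

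We quote two facts about monopoles \cite{Nahm,Hit,Don,Nak}.

(N) Solutions of Nahm's equations with irreducible residues at both ends, taken modulo gauge transformations equal to $1$ at the ends, form the moduli space $\cM_k$ of framed $SU(2)$ monopoles of charge $k$.

(R) In the gauge $X_0=0$, every such solution is conjugate by a constant unitary matrix to one with $X(s)=X(L-s)^\top$.

We also need two sharp inequalities. Diagonalizing $a$ shows that $|[a,b]|^2\le2|a|^2|b|^2$. Consequently
\be\label{bracket}
|q(u)|\le\sqrt{2/3}\;|u|^2 .
\ee
Next let $\omega=\varpi/L$, and let $y$ solve $y''=-2\omega^2y^3$ with $y(0)=0$ and $y'(0)=\omega$. This is the lemniscate sine. It is positive on $(0,L)$, satisfies $y(L-s)=y(s)$, and obeys
\be\label{lem}
y'^2=\omega^2(1-y^4),\qquad \int_0^Ly^4=\frac L3 .
\ee
The second formula follows from the first and $\int y'^2=2\omega^2\int y^4$. The quotient $\|\chi'\|^2/\|\chi^2\|$ has a non-negative minimizer in $H^1_0(0,L)$, by compactness. Its Euler--Lagrange equation makes it a multiple of $y$. Hence
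\be\label{sob}
S\,\|\chi^2\|\le\|\chi'\|^2,\qquad S=\frac{2\varpi^2}{\sqrt{3L^3}},\qquad \tfrac34S^2=E_* .
\ee

\subsection{\it Boundary Conditions}

On the open interval we may always pass to the gauge $X_0=0$.

\begin{theorem}\label{poles}
Let $X_0=0$, $X\in H^1_{\rm loc}(0,L)$ and $E<\infty$. There are triples $t^\pm$ such that $X-t^-/s$ is bounded near $0$ and $X-t^+/(s-L)$ is bounded near $L$.
\end{theorem}

\begin{proof}
It suffices to treat $s=0$. If $X$ is bounded there, take $t^-=0$. Assume that it is unbounded.

We first show that $sX$ is bounded. Put $w=1/|X|$, $\hat X=wX$ and $z=\ip{\hat X}{q(\hat X)}$. Let $q^\perp$ be the part of $q(\hat X)$ orthogonal to $\hat X$. From $X'=\mu-q(X)$ we get
\be\label{wz}
w'=z-w^2\ip{\hat X}\mu,\qquad z'=3w\ip{q^\perp}\mu-\frac3w|q^\perp|^2\le\tfrac34w^3|\mu|^2 .
\ee
The function $z$ is bounded. So $\min(w,1)$ has integrable derivative and a limit at $0$, which must be zero. The second relation now shows that $z$ has a limit $z_0$, and that $z(s)\le z_0+CM(s)^3$, where $M(s)=\sup_{(0,s]}w$. If $z_0\le0$, the first relation gives $M\le C(sM^3+\sqrt s\,M^2)$. This is impossible for small $s$. Therefore $z_0>0$. The first relation then gives $M=O(s)$ and $w=z_0s+o(s)$.

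Next put $x=-\log s$ and $Y=sX$. With a dot for $d/dx$,
\[
\dot Y=-\operatorname{grad}W+f,\qquad W=\tfrac12|Y|^2-\tfrac13\ip Y{q(Y)},\qquad f=-s^2\mu ,
\]
and $\int_x^\infty|f|^2=O(e^{-3x})$. We have $\dot W\le-\frac12|\operatorname{grad}W|^2+\frac12|f|^2$, and $Y$ is bounded. So $W$ tends to a limit $W_\infty$, and $\operatorname{grad}W$ is square integrable. As $Y$ is uniformly continuous, $\operatorname{grad}W\to0$. Thus all limit points of $Y$ are triples.

The Hessian of $W$ at a triple $t$ is $1-\Lambda$. By (\ref{spec}) it is non-degenerate transverse to the conjugacy class, so $|W-W(t)|\le C|\operatorname{grad}W|^2$ near $t$. The limit set is compact. Hence for large $x$ the function $H=W-W_\infty+\frac12\int_x^\infty|f|^2$, which decreases to zero, satisfies
\[
\dot H\le-\tfrac12|\operatorname{grad}W|^2\le-cH+Ce^{-3x}.
\]
It follows that $H$ and $\int_x^{x+1}|\dot Y|$ decay exponentially. So $Y=t+O(s^\delta)$ for a triple $t$ and some $\delta\in(0,1)$, which we take irrational.

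Finally, $a=X-t/s=O(s^{\delta-1})$ solves $a'+\Lambda a/s=\mu-q(a)$. On the eigenspace $\Lambda=\lambda$ this reads $(s^\lambda a)'=s^\lambda(\mu-q(a))$. Integrate from $0$ if $\lambda\ge1$, and from a fixed interior point if $\lambda\le0$. In both cases $a=O(1+s^{2\delta-1})$. Thus $\delta$ can be doubled, and after finitely many steps $a$ is bounded.
\end{proof}

The configurations of finite energy therefore fall into \emph{sectors}, labelled by two representations of $su(2)$. Fix triples $t^\pm$. Choose a smooth $X^{\rm ref}$ with $X_0^{\rm ref}=0$ that equals $t^-/s$ near $0$ and $t^+/(s-L)$ near $L$. Put
\[
\cA=X^{\rm ref}+L^2((0,L);u(k)^4),\qquad \cH=H^1_0((0,L);u(k)^3).
\]
When speaking of points of $\cA$ we let $X$ stand for all four fields. Hardy's inequality and $\cH\subset L^\infty$ make $\mu:\cA\to\cH^*$ a continuous quadratic map. The group $\cG$ of $H^1$ gauge transformations equal to $1$ at both ends acts on $\cA$ by isometries. Let
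\[
\cC=\{X\in\cA:\mu(X)\in L^2\},\qquad \cB=\cC/\cG,\qquad \cB_e=\{E<e\}\subset\cB ,
\]
where $\cC$ has the metric $\|X-\tilde X\|+\|\mu(X)-\mu(\tilde X)\|$. Write $\cN=\mu^{-1}(0)$ and $\cM=\cN/\cG$. For irreducible $t^\pm$, $\cM=\cM_k$ by (N).

The solution of $g'=gX_0$ with $g(0)=1$ removes $X_0$. For a point of $\cC$, the equation $X'=\mu-q(X)$ then shows that $X\in H^1_{\rm loc}$, so Theorem \ref{poles} applies. The holonomy $h=g(L)$ is a continuous function on $\cB$. Thus a point of $\cB$ is a pair $(X,h)$, where $X$ has finite energy in the gauge $X_0=0$, and has residues $t^-$ and $\Ad(h)t^+$.

\subsection{\it Configurations Below the Threshold}

For $E<E_*$ write $\theta=\sqrt{E/E_*}$ and $K(\theta)=4(1-\theta)^{-3/2}$. Let $\mathcal U$ be the ball of all $\xi\in L^2((0,L);u(k)^3)$ with $\frac12\|\xi\|^2<E_*$.

\begin{theorem}\label{normal}
In every sector there is a $\cG$-equivariant homeomorphism
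\[
\{X\in\cC:E<E_*\}\longrightarrow\cN\times\mathcal U,\qquad X\mapsto(P(X),\mu(X)).
\]
The map $P$ is the identity on $\cN$, and
\be\label{dist}
\|X-P(X)\|\le\frac L\pi K(\theta)\sqrt{2E}.
\ee
In particular, $\cB_e$ deformation retracts onto $\cM$ for $0<e\le E_*$.
\end{theorem}

None of the constants depends on $k$ or on the residues. The proof rests on a bound for the adjoint $D^*:\cH\to L^2$ of the linearization $D=d\mu_X$.

\begin{lemma}
If $X\in\cC$ and $E<E_*$, then $\|\nabla u\|\le K(\theta)\|D^*u\|$ for all $u\in\cH$.
\end{lemma}

\begin{proof}
We may take $X_0=0$ and, by density, $u$ smooth with compact support. Then
\[
Da=a'+[a_0,X]+X\times a,\qquad D^*u=(b_0,\;b-u'),
\]
where $b_0=\sum_i[X_i,u_i]$ and $b=X\times u$. Put $N=\sum_{j,l}|[X_j,u_l]|^2$, so that $N\ge\frac12|b|^2$. The Jacobi identity gives
\[
\ip{[X_j,u_j]}{[X_l,u_l]}-\ip{[X_l,u_j]}{[X_j,u_l]}=\ip{[X_j,X_l]}{[u_j,u_l]} .
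\]
Summing over $j$ and $l$, we find $N=|b|^2+|b_0|^2-2\ip{q(X)}{q(u)}$. Also $\ip bu'=2\ip{X'}{q(u)}+2\ip b{u'}$. Together these give
\be\label{weitz}
|D^*u|^2=|u'|^2+N+2\ip\mu{q(u)}-\ip bu' .
\ee

Let $\phi\in H^2(0,L)$ be strictly positive on $[0,L]$, and put $\beta=\phi'/\phi$. Multiply (\ref{weitz}) by $\phi^{-2}$ and integrate. The last term becomes $-2\beta\ip bu$. We have
\[
N-2\beta\ip bu\ge-2\beta^2|u|^2,\qquad 0\le\int\frac{|u'-2\beta u|^2}{\phi^2}=\int\frac{|u'|^2+2\beta'|u|^2}{\phi^2}.
\]
Put $V=\sqrt{2/3}\,|\mu|$. Using (\ref{bracket}) and $\beta'+\beta^2=\phi''/\phi$, we obtain
\be\label{conf}
\int\frac{|D^*u|^2}{\phi^2}\ge2\int\Big(-\frac{\phi''}\phi-V\Big)\frac{|u|^2}{\phi^2}.
\ee

We now choose $\phi$. Since $\|V\|=\theta S$, inequality (\ref{sob}) gives $\int V\chi^2\le\theta\|\chi'\|^2$ on $H^1_0$. Let $\kappa=2/(1+\theta)$, so that $\kappa>1$ and $\kappa\theta<1$. The equation $-\chi''-\kappa V\chi=\kappa V$ then has a unique solution in $H_0^1$. Testing against the negative part of $\chi$ shows that $\chi\ge0$. Testing against $\chi$, with $\|\chi\|\le\frac L\pi\|\chi'\|$, gives
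\[
\|\chi'\|\le\frac{2\theta SL}{\pi(1-\theta)},\qquad \sup\chi\le\frac{\sqrt L}2\|\chi'\|\le\frac{2\varpi^2}{\sqrt3\,\pi}\,\frac\theta{1-\theta}.
\]
As $2\varpi^2/(\sqrt3\pi)<2.6$, the function $\phi=1+\chi$ satisfies $1\le\phi\le2.6/(1-\theta)$. It solves $-\phi''=\kappa V\phi$, and $\kappa-1\ge(1-\theta)/2$. So (\ref{conf}) yields
\[
2\int V|u|^2\le14\,(1-\theta)^{-3}\|D^*u\|^2 .
\]
Integrating (\ref{weitz}) without a weight gives $\|u'\|^2\le\|D^*u\|^2+2\int V|u|^2$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{normal}]
Let $\mathcal O\subset\cA$ be the open set on which $DD^*:\cH\to\cH^*$ is invertible. The norm $\|\nabla u\|$ is equivalent to that of $\cH$. By the Lemma, $\mathcal O$ therefore contains every point of $\cC$ with $E<E_*$.

On $\mathcal O$, the operator $R_X=D^*(DD^*)^{-1}$ depends smoothly on $X$. The vector $R_X\xi$ is the solution of $Da=\xi$ of least norm. Suppose $E<E_*$ and $\xi\in L^2$, and put $u=(DD^*)^{-1}\xi$. Then
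\[
\|R_X\xi\|^2=\int\ip\xi u\le\frac L\pi\|\xi\|\,\|\nabla u\|\le\frac L\pi K(\theta)\,\|\xi\|\,\|R_X\xi\| .
\]

For fixed $\xi$, consider the ordinary differential equation
\be\label{flow}
\frac{dX}{d\sigma}=R_X\xi
\ee
in $\mathcal O$. Along a solution, $\mu(X(\sigma))=\mu(X(0))+\sigma\xi$. Suppose that this segment lies in $\mathcal U$ for $0\le\sigma\le1$. Then the speed $\|R_X\xi\|$ is bounded. If the solution is defined on $[0,\sigma_0)$ with $\sigma_0\le1$, it converges in $\cA$ as $\sigma\to\sigma_0$. The limit has $\mu\in\mathcal U$, so it lies in $\mathcal O$ and the solution continues. Thus the solution exists on $[0,1]$ and depends continuously on $X(0)$ and $\xi$.

Define $P(X)$ as the endpoint of the solution that starts at $X$ with $\xi=-\mu(X)$. The inverse map sends $(Y,\xi)$ to the endpoint of the solution that starts at $Y$. The bound on the speed gives (\ref{dist}). The least-norm property makes the construction equivariant under $\cG$, and under any other isometric symmetry of the equations. Scaling $\xi$ to zero gives the retraction.
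\end{proof}

Let $g_Y$ be the transformation that removes $Y_0$. Replacing $\xi$ by $\Ad(g_Y)\xi$ makes the second coordinate gauge invariant. We conclude that
\be
\cB_{E_*}\cong\cM\times\mathcal U,\qquad E=\tfrac12\|\xi\|^2 .
\ee

\subsection{\it Stable States}

Work in the gauge $X_0=0$. Call a variation $(a_0,a)$ \emph{admissible} if it is bounded and $Da\in L^2$. Along such a variation $E$ is a quartic polynomial. A point of $\cB$ is \emph{static} if every first variation vanishes. It is \emph{stable} if, in addition, every second variation $Q(a)$ is non-negative. Local minima of $E$ are stable.

\begin{theorem}\label{stable}
In every sector, a static state with $E>0$ is unstable and has $E\ge E_*$.
\end{theorem}

\begin{proof}
Variations with compact support give
\be\label{EL}
\mu'=X\times\mu,\qquad \sum_i[X_i,\mu_i]=0 .
\ee
Near $s=0$ write $t=t^-$. By Theorem \ref{poles}, $\mu'=\Lambda\mu/s+f$ with $|f|\le C|\mu|$, so $f\in L^2$. Integrate on the eigenspace $\Lambda=\lambda$. For $\lambda\ge1$ the component of $\mu$ is $O(s^{1/2})$. For $\lambda\le0$ it is $cs^\lambda+O(s^{1/2})$, and $c=0$ if $\lambda\le-\frac12$ because $\mu\in L^2$.

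Thus $\mu(0)$ exists and lies in $\ker\Lambda$. The variation obtained by multiplying $\mu(0)$ by a cutoff is admissible. By (\ref{EL}) its first variation is $-|\mu(0)|^2$, so $\mu(0)=0$. Now $f=O(s^{1/2})$, and a second integration gives $\mu=O(s)$ and $\mu'=O(1)$. The same holds at $L$. Hence $\mu\in\cH$ and $D^*\mu=0$. If $E<E_*$, the Lemma forces $\mu=0$.

Suppose now that the state is stable. Put $\nu=\nabla X-q(X)$, and let $\bar Da=a'+[a_0,X]-X\times a$ be its linearization. By (\ref{total}), $|\mu|^2-|\nu|^2=\frac43\ip X{q(X)}'$. Consider Lipschitz variations that vanish at the ends. They are admissible, and the second-order boundary term, a multiple of $\ip X{q(a)}$, vanishes for them. So
\be\label{hess}
Q(a)=\int|\bar Da|^2+2\ip\nu{[a_0,a]-q(a)} .
\ee
We use the four variations
\[
(a_0,a)=(0;\mu_1,\mu_2,\mu_3),\quad(\mu_1;0,-\mu_3,\mu_2),\quad(\mu_2;\mu_3,0,-\mu_1),\quad(\mu_3;-\mu_2,\mu_1,0).
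\]
Each satisfies $\bar Da=0$, by (\ref{EL}). With $q_i=q(\mu)_i$, the corresponding values of $[a_0,a]-q(a)$ are
\[
(-q_1,-q_2,-q_3),\quad(-q_1,q_2,q_3),\quad(q_1,-q_2,q_3),\quad(q_1,q_2,-q_3).
\]
These add to zero, so the four values of $Q$ add to zero. As $Q\ge0$, each variation is in the null space of $Q$. Pairing it with variations of compact support gives
\[
\sum_i[\nu_i,a_i]=0,\qquad [\nu,a_0]=\nu\times a .
\]
Put $C_{ij}=[\nu_i,\mu_j]$. The first variation in the list makes $C$ symmetric and traceless. The last gives $C_{13}+C_{31}=0$ and $C_{33}=C_{11}+C_{22}$. The other two give the cyclic permutations of these relations. Hence $C=0$.

Near $s=0$ we have $\nu=\mu-2q(X)=-2t/s^2+O(1/s)$. So $|[t_i,\mu_j]|=O(s|\mu|)$, and (\ref{EL}) gives $|\mu'|=O(|\mu|)$. Since $\mu(0)=0$, Gronwall's inequality shows that $\mu$ vanishes near $0$. By (\ref{EL}) it vanishes everywhere.
\end{proof}

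For an irreducible triple $t$, the configuration $X=(y'/y)\,t$ has $\mu=-2\omega^2y^2t\in\cH$ and solves (\ref{EL}). It is the Yang--Mills form of the double funnel between parallel 3-branes found in \cite{CMT}. Its energy is $\frac16k(k^2-1)E_*$. So the double funnel is unstable for all $k\ge2$, and for $k=2$ it attains the bound of Theorem \ref{stable}.

\subsection{\it The Threshold is Optimal}

\begin{theorem}\label{sharp}
Let $k\ge2$ and let $t^\pm$ be irreducible. For every $e>E_*$ there is a map $S^2\to\cM_k$ that is not contractible in $\cM_k$ but is contractible in $\cB_e$.
\end{theorem}

We construct an invariant of such spheres, exhibit the contraction for two strings, and then add $k-2$ distant strings.

\medskip\noindent{\it The invariant.}
Take $t^+=-(t^-)^\top$. The map $\iota$ that replaces each of the four fields by $X_\alpha(L-s)^\top$ is an isometry of $\cA$. It sends $\mu(s)$ to $-\mu(L-s)^\top$ and normalizes $\cG$. It therefore commutes with the retraction of Theorem \ref{normal}. On pairs it acts by
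\[
\iota(X,h)=(X^\sharp,h^\top),\qquad X^\sharp(s)=\Ad(h^\top)X(L-s)^\top .
\]

Every point of $\cM_k$ is fixed by $\iota$. Indeed, (R) gives $X=\Ad(c)Z$ with $Z(s)=Z(L-s)^\top$. The residue of $X$ at $L$ is then $\Ad(cc^\top)t^+$. By Schur's lemma, $h$ is $cc^\top$ times a phase, so $h^\top=h$ and $X^\sharp=X$.

In particular $h$ maps $\cM_k$ into the space $\cS_k=U(k)/O(k)$ of symmetric unitary matrices. The homotopy sequence of the fibration gives $\pi_2(\cS_k)\cong\pi_1(SO(k))$. The symmetric matrices in $SU(2)$ form the sphere $SU(2)/SO(2)$, which corresponds to the generator of $\pi_1(SO(2))$. This loop is non-trivial in every $SO(k)$. So the sphere remains non-contractible in $\cS_k$ when a constant block is added to it.

\medskip\noindent{\it Two strings.}
Let $t^-=t=-i\sigma/2$, with $\sigma$ the Pauli matrices. Then $t^+=\Ad(\varepsilon)t$, where $\varepsilon=i\sigma_2$. For a unit vector $n$ and $0\le\alpha\le\pi/2$, take components in an oriented orthonormal frame with third vector $n$. Put
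\[
X_1=f_1t_1+f_2t_2,\qquad X_2=-f_2t_1+f_1t_2,\qquad X_3=vt_3,
\]
\be\label{disc}
v=\frac{y'}y,\qquad f=f_1+if_2=e^{-i\alpha}\,\frac{y'\cos\alpha+i\omega\sin\alpha}y .
\ee
This depends only on the point $p=\alpha n$ of a three-ball, and we denote it by $X_p$. The residues are $t$ and $\Ad(e^{-2p\cdot t})t$, and the remainders vanish at least linearly at the ends. With $h_p=e^{-2p\cdot t}\varepsilon^{-1}$ we obtain a continuous family $(X_p,h_p)$ in $\cB$.

For this ansatz $|\mu|^2=\frac12(v'+|f|^2)^2+|f'+vf|^2$. By (\ref{lem}),
\[
v'+|f|^2=-\omega^2y^2(1+\cos^2\alpha),\qquad |f'+vf|=2\omega^2y^2\cos\alpha .
\]
Therefore
\be\label{Ealpha}
E(X_p)=\frac{E_*}{12}\left[(1+\cos^2\alpha)^2+8\cos^2\alpha\right]\le E_* .
\ee
The centre of the ball is the double funnel. On the boundary, $E=E_*/12$ and $f=\omega/y$. There $h_p=(n\cdot\sigma)\sigma_2$, which runs once over the symmetric matrices in $SU(2)$. Moreover
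\[
X_p(L-s)^\top=\Ad(\varepsilon)(-X_1,-X_2,X_3)(s),
\]
and $\Ad(e^{-\pi t_3})$ undoes the two signs. So the boundary points are fixed by $\iota$.

\medskip\noindent{\it Separating two strings from the rest.}
Let $m=k-2\ge1$. We need a solution on the half-line along which an irreducible pole splits into blocks of sizes $m$ and $2$. We use the Toda reduction, whose determinant solutions are classical (see \cite{GGO}). With $e_{ij}$ the matrix units, put
\[
T_3=-i\operatorname{diag}(v_1,\dots,v_k),\qquad T_1+iT_2=-i\sum_{j=1}^{k-1}f_j\,e_{j,j+1},
\]
where $v_j$ and $f_j$ are real and $f_0=f_k=0$. Nahm's equations become
\be\label{toda}
f_j'=(v_{j+1}-v_j)f_j,\qquad v_j'=\tfrac12(f_{j-1}^2-f_j^2).
\ee
The constants $v_j=(k+1-2j)/2$ and $f_j=\sqrt{j(k-j)}$ define the standard irreducible triple $t^{(k)}$. We take $t^-=t^{(k)}$, and likewise in each block.

Let $A$ be the $k\times k$ matrix with diagonal $(1,\dots,1,0,0)$, with ones directly above the diagonal, and with zeros elsewhere. Let $\tau_j$ be the determinant of the upper right $j\times j$ corner of $e^{sA}$, with $\tau_0=1$. Triangular row and column operations give
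\[
\tau_j=(-1)^{j(j-1)/2}\det\big(\tau_1^{(a+b)}\big)_{0\le a,b<j},
\]
where the superscript denotes a derivative. Jacobi's determinant identity then gives $\tau_j\tau_j''-\tau_j'^2=-\tau_{j-1}\tau_{j+1}$ for $0<j<k$.

The function $\tau_j$ is a matrix element of $e^{sA}$ on the $j$-th exterior power. Its Laplace transform is therefore
\[
\sum_{\rm chains}\ \prod_{J\in{\rm chain}}\frac1{x-|J\cap\{1,\dots,m\}|}.
\]
The chains consist of $j$-element sets. They lead from $\{1,\dots,j\}$ to $\{k-j+1,\dots,k\}$, and at each step one element increases by one. Each term is the transform of a convolution of exponentials, so $\tau_j>0$ for $s>0$. It follows that
\[
v_j=\tfrac12\big(\log(\tau_j/\tau_{j-1})\big)',\qquad f_j^2=-(\log\tau_j)''=\tau_{j-1}\tau_{j+1}/\tau_j^2
\]
solve (\ref{toda}) on $(0,\infty)$.

Every chain has $j(k-j)$ steps, so $\tau_j$ vanishes to exactly that order at $0$. Hence $T=t^{(k)}/s+O(1)$ there. The rightmost pole of the transform is at $x=\min(j,m)$. Its order is $\ell_j+1$, where $\ell_j=j(m-j)$ for $j\le m$, $\ell_{m+1}=1$ and $\ell_k=0$; no cancellation occurs, because the leading coefficients are positive. Thus $e^{-\min(j,m)s}\tau_j$ is a polynomial of degree $\ell_j$ plus exponentially small terms. In particular $f_m$ is exponentially small, and as $s\to\infty$,
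\be\label{half}
T=\frac{\hat t}s+c+O(s^{-2}),\qquad \hat t=t^{(m)}\oplus t^{(2)},\qquad c=\big(0,0,-\tfrac i2(1_m\oplus0)\big).
\ee

\medskip\noindent{\it Gluing.}
Let $(Z,h_Z)\in\cM_m$ be the solution
\[
Z=\frac{\pi/L}{\sin(\pi s/L)}\Big(t_1^{(m)},\ t_2^{(m)},\ \cos(\pi s/L)\,t_3^{(m)}\Big),
\]
with any allowed holonomy. For $R>0$ put
\[
Y=(Z\oplus X_p)+Rc,\qquad h=h_Z\oplus h_p .
\]
Since $c$ commutes with both blocks, $E(Y)=E(X_p)$. The residues of $Y$ are reducible, and we now replace them by irreducible ones.

Both $B=\hat t/s+Rc$ and $T_R(s)=RT(Rs)$ solve Nahm's equations. Near $0$ we have $Y-B=O(s)$, uniformly in $p$ and $R$. For $s\ge1/R$, (\ref{half}) gives $T_R-B=O(R^{-1}s^{-2})$. For any function $\zeta$,
\be\label{cut}
\mu(B+\zeta a)=\zeta\,\mu(B+a)+\zeta'a-\zeta(1-\zeta)\,q(a).
\ee
Replace $Y$ by $T_R$ on $(0,\delta)$. Interpolate with a cutoff from $T_R$ to $B$ on $(\delta,2\delta)$, and from $B$ to $Y$ on $(2\delta,4\delta)$. By (\ref{cut}), $\mu$ is $O(1)$ on the last interval. On $(\delta,2\delta)$ it tends to zero uniformly as $R\to\infty$ with $\delta$ fixed.

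Near $s=L$, make the same modification to $Y^\sharp$ near $0$, and transform back by $Y(L-s)=\Ad(h)Y^\sharp(s)^\top$. The new pair has residues $t^{(k)}$ and $\Ad(h)t^+$, and it depends continuously on $p$. It is fixed by $\iota$ whenever $(X_p,h_p)$ is. Choosing $\delta$ small and then $R$ large, its energy exceeds $E(X_p)$ by as little as we wish, uniformly in $p$.

\begin{proof}[Proof of Theorem \ref{sharp}]
For each $k\ge2$ we now have a map of the three-ball into $\cB_e$. Its boundary lies in $\cB_{E_*}$, is fixed by $\iota$, and has non-contractible holonomy in $\cS_k$. Retract the boundary to a sphere $\Sigma$ in $\cM_k$ by Theorem \ref{normal}. The retraction preserves the fixed set of $\iota$, so the holonomy stays in $\cS_k$ throughout. Thus $h\circ\Sigma$ is non-contractible in $\cS_k$. Since $h(\cM_k)\subset\cS_k$, the sphere $\Sigma$ is non-contractible in $\cM_k$. By construction it bounds a ball in $\cB_e$.
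\end{proof}

Theorems \ref{normal} and \ref{sharp} together prove statement $(iv)$ of the Introduction.

\section{D-Strings and $SU(n)$ Monopoles}

\subsection{\it Matching Conditions}

Put $n$ 3-branes at $s_1<\dots<s_n$, with $m_a$ strings on $I_a=(s_a,s_{a+1})$ and $m_0=m_n=0$. Let $L=s_n-s_1$. Regard each $u(m_a)$ as the upper left block of one fixed matrix algebra. The \emph{common block} at $s_a$ is $u(\min(m_{a-1},m_a))$.

If $m_{a-1}\ne m_a$, take $X^{\rm ref}=(0\oplus t^a)/(s-s_a)$ near $s_a$ on the side with more strings, and zero on the other side. Here $t^a$ is an irreducible triple of size $|m_a-m_{a-1}|$. If $m_{a-1}=m_a$, take $X^{\rm ref}=0$ near $s_a$. In that case add a complex $m_a\times2$ matrix $Q_a$, with $|Q_a|^2=\Tr Q_a^\dagger Q_a$, which describes the strings joining the D-strings to the 3-brane \cite{KS,Tsi}. Put $\gamma_i(Q)=Qt_iQ^\dagger$, where $t=-i\sigma/2$.

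The space $\cA$ now consists of the $Q_a$ and the $L^2$ perturbations of $X^{\rm ref}$ with values in $u(m_a)$ on $I_a$. The space $\cH$ consists of the $u\in H^1_0(s_1,s_n)$ with values in $u(m_a)^3$ on $I_a$. Gauge transformations are of class $H^1$, equal $1$ at $s_1$ and $s_n$, and lie in $U(m_a)$ on $I_a$. By continuity $u(s_a)$ lies in the common block, so $[X^{\rm ref},u]\in L^2$ by Hardy's inequality.

Write $X=X^{\rm ref}+w$, and compute $\mu(X^{\rm ref})$ separately on each interval. We define the continuous quadratic map $\mu:\cA\to\cH^*$ by
\begin{align*}
\mu[u]=\int&\Big(\ip{\mu(X^{\rm ref})+[X_0,X]+X^{\rm ref}\times w+q(w)}u-\ip w{u'}\Big)\\
&+\sum_a\ip{\gamma(Q_a)}{u(s_a)} .
\end{align*}
As before, $\cC$ is the set where $\mu\in L^2$, and $E=\frac12\|\mu\|^2$.

The pole does not contribute to the common block of $[X_0,X]+q(X)$, so that block is integrable. On $\cC$, the common block of $X$ is therefore absolutely continuous on each side of $s_a$. Testing with $u$ in the common block shows that it is continuous across $s_a$ when the ranks differ, and jumps by $-\gamma(Q_a)$ when they agree. These are the matching conditions for $SU(n)$ monopoles \cite{HM,Bie}, and $\cM=\mu^{-1}(0)/\cG$ is the corresponding moduli space of Nahm data.

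\subsection{\it Configurations Below the Threshold}

\begin{theorem}
For all $n$ and all $m_a$, Theorem \ref{normal} holds with $E_*=\varpi^4/(s_n-s_1)^3$.
\end{theorem}

\begin{proof}
Only the Lemma needs to be checked. By density we may take $u$ smooth on each closed interval, and in the common block near each $s_a$. Identity (\ref{weitz}) holds on each $I_a$, with $u'$ replaced by $\nabla u$.

Near $s_a$, the function $\ip bu=2\ip X{q(u)}$ involves only the common block of $X$. It is therefore continuous when the ranks differ, and it jumps by $-2\ip{\gamma(Q_a)}{q(u)}$ when they agree. In the second case $D^*u$ has the additional component $-2\sum_iu_i(s_a)Q_at_i$. From $t_it_j=-\frac14\delta_{ij}+\frac12\epsilon_{ijl}t_l$ we get
\[
\Big|2\sum_iu_iQt_i\Big|^2=\sum_i|u_iQ|^2+2\ip{\gamma(Q)}{q(u)} .
\]
When (\ref{weitz}) is integrated against $\phi^{-2}$, the jump cancels the last term here. What remains at $s_a$ is $\phi^{-2}\sum_i|u_iQ_a|^2\ge0$.

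The function $|u|^2$ is continuous, so the other integration by parts produces no junction terms. Hence (\ref{conf}) and the unweighted estimate hold on $(s_1,s_n)$. The choice of $\phi$ and the construction (\ref{flow}) are unchanged.
\end{proof}

This constant cannot be raised uniformly in the charges. If all $m_a=2$, the double funnel with $Q_a=0$ has $E=E_*$ and $D^*\mu=0$, so $D$ fails to be surjective there.

\section{Conclusion}

The monopole moduli space controls the D-string theory over a definite range of energies. Below $\varpi^4/L^3$, a configuration is a monopole together with a source for Nahm's equations, and its distance from the moduli space obeys (\ref{dist}) for any number of strings. The range ends at the energy of the two-string double funnel, whatever the total charge. At higher energies the topology of the configuration space changes, but no metastable state appears.

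These results concern the classical two-derivative action, not its Born--Infeld completion. They show that finite energy forces $su(2)$ residues, but they do not select the irreducible representation; that choice specifies a single 3-brane at each end \cite{GW}. For $k\ge3$ we have identified $E_*$ as a minimax value, without claiming that a static solution attains it. For $SU(n)$, the optimal threshold for each individual choice of charges remains to be found.

\begin{thebibliography}{99}
\bibitem{BB} J.K. Barrett and P. Bowcock, {\it Using D-Strings to Describe Monopole Scattering}, hep-th/0402163 and hep-th/0512211.
\bibitem{Bie} R. Bielawski, {\it Asymptotic Metrics for $SU(N)$-Monopoles with Maximal Symmetry Breaking}, Commun. Math. Phys. 199, 297 (1998).
\bibitem{BL} J.-P. Bourguignon and H.B. Lawson, {\it Stability and Isolation Phenomena for Yang--Mills Fields}, Commun. Math. Phys. 79, 189 (1981).
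\bibitem{CW} X. Chen and E.J. Weinberg, {\it ADHMN Boundary Conditions from Removing Monopoles}, hep-th/0212328.
\bibitem{CMT} N.R. Constable, R.C. Myers and \O. Tafjord, {\it The Noncommutative Bion Core}, hep-th/9911136.
\bibitem{DW} A. Dayaprema and A. Waldron, {\it Parabolic Gap Theorems for the Yang--Mills Energy}, arXiv:2412.21050.
\bibitem{Dia} D.-E. Diaconescu, {\it D-Branes, Monopoles and Nahm Equations}, hep-th/9608163.
\bibitem{Don} S.K. Donaldson, {\it Nahm's Equations and the Classification of Monopoles}, Commun. Math. Phys. 96, 387 (1984).
\bibitem{GW} D. Gaiotto and E. Witten, {\it Supersymmetric Boundary Conditions in $N=4$ Super Yang--Mills Theory}, arXiv:0804.2902.
\bibitem{GGO} N. Ganoulis, P. Goddard and D. Olive, {\it Self-Dual Monopoles and Toda Molecules}, Nucl. Phys. B205, 601 (1982).
\bibitem{GKS} M. Gursky, C.L. Kelleher and J. Streets, {\it A Conformally Invariant Gap Theorem in Yang--Mills Theory}, arXiv:1708.01157.
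\bibitem{Hit} N.J. Hitchin, {\it On the Construction of Monopoles}, Commun. Math. Phys. 89, 145 (1983).
\bibitem{HM} J. Hurtubise and M.K. Murray, {\it On the Construction of Monopoles for the Classical Groups}, Commun. Math. Phys. 122, 35 (1989).
\bibitem{KS} A. Kapustin and S. Sethi, {\it The Higgs Branch of Impurity Theories}, hep-th/9804027.
\bibitem{Kro} P.B. Kronheimer, {\it Instantons and the Geometry of the Nilpotent Variety}, J. Diff. Geom. 32, 473 (1990).
\bibitem{Nahm} W. Nahm, {\it The Construction of All Self-Dual Multimonopoles by the ADHM Method}, in Monopoles in Quantum Field Theory, World Scientific (1982).
\bibitem{Nak} H. Nakajima, {\it Monopoles and Nahm's Equations}, in Einstein Metrics and Yang--Mills Connections, Dekker (1993), 193.
\bibitem{Str} A. Strominger, {\it Open P-Branes}, hep-th/9512059.
\bibitem{Tsi} D. Tsimpis, {\it Nahm Equations and Boundary Conditions}, hep-th/9804081.
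\end{thebibliography}

\end{document}
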